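\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Additivity over abelian varieties]{Additivity of the Kodaira dimension over
abelian varieties via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kodaira dimension; abelian varieties; Hodge metric}

\begin{abstract}
We give a short proof of the Meng--Popa theorem on the log Kodaira dimension of
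fiber spaces over abelian varieties. An elementary bound on a Hodge norm and the
maximum principle replace the hyperbolicity theorem in the original argument.
\end{abstract}

\maketitle

\subsection{Introduction}
The purpose of this note is to give a short proof of the following theorem of Meng
and Popa \cite[Theorem A]{MP}, which settles Popa's additivity conjecture \cite{Popa}
for families over open subsets of abelian varieties. The ground field is $\mathbb{C}$.

\begin{introtheorem}\label{main}
Let $X$ be a smooth projective variety, $A$ an abelian variety, and
$f\colon X\to A$ a surjective morphism with connected fibers and general fiber $F$.
Let $V\subseteq A$ be a nonempty Zariski open set over which $f$ is smooth, and put
$U=f^{-1}(V)$.
\begin{enumerate}
\item One has $\kappa(V)+\kappa(F)=\kappa(U)\ge\kappa(X)$.
\item Suppose that $\codim_A(A\smallsetminus V)\ge 2$. Then
$\kappa(U)=\kappa(X)=\kappa(F)$, and $X$ has a finite \'etale cover $X'$ with
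$$P_m(X')=P_m(F)\ge P_m(X)\qquad\text{for every } m\ge 0.$$
\end{enumerate}
\end{introtheorem}

As usual $P_m$ is the $m$-th plurigenus. For an open variety, $\kappa$ means the log
Kodaira dimension; thus $\kappa(U)=\kappa(\bar X,K_{\bar X}+E)$, where $\bar X$ is a
smooth projective compactification of $U$ with simple normal crossing boundary $E$.

The lower bounds in (2) predate \cite{MP} and do not involve smoothness. For every
fiber space over $A$ one has $\kappa(X)\ge\kappa(F)$ by Cao--P\u aun \cite{CP}, and
$P_m(X')\ge P_m(F)$ for a suitable $X'$ by the global generation theorem of
Lombardi--Popa--Schnell \cite{LPS}. Like Meng and Popa, we quote the latter result.
It is the one deep recent theorem that we use, and it serves only for lower bounds.
The contribution of Theorem \ref{main} lies in the upper bounds, and these we prove
from classical Hodge theory, in the following form.

\begin{introtheorem}\label{restriction}
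Let $V$ be a Zariski open subset of an abelian variety $A$ with
$\codim_A(A\smallsetminus V)\ge 2$, and let $f\colon U\to V$ be a smooth projective
morphism. For every $m\ge 1$ and every fiber $F_a=f^{-1}(a)$, the restriction map
$$H^0(U,\omega_U^{\otimes m})\longrightarrow H^0(F_a,\omega_{F_a}^{\otimes m})$$
is injective.
\end{introtheorem}

Here is the idea. An $m$-th root of a nonzero form $s$ gives a section of a Hodge
bundle of an auxiliary family. Applying Kodaira--Spencer maps along constant vector
fields, one reaches a nonzero section $u$ killed by all of them, so that $\|u\|^2$ is
plurisubharmonic. Since harmonic forms minimize the norm in their class, locally on
$V$ we have
$$\|u(b)\|\le C\cdot\max_{F_b}|s|^{1/m},$$
even near the points where the auxiliary family degenerates. Hence $\|u\|^2$ extends
to $A$ and is a positive constant. The same inequality then prevents $s$ from
vanishing on a fiber.

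The stronger sheaf-theoretic statement \cite[Theorem B]{MP} also follows quickly.

\begin{introcorollary}\label{trivial}
Let $X$ be a smooth projective variety and $f\colon X\to A$ a surjection onto an
abelian variety, with general fiber $F$, which is smooth over the complement of a
closed subset of codimension at least $2$. For each $m\ge1$, the sheaf
$f_*\omega_X^{\otimes m}$ is a direct sum of $P_m(F)$ torsion line bundles in
$\Pic^0(A)$, and it is trivial if it is globally generated.
\end{introcorollary}

In \cite{MP} the upper bound is obtained from the Chen--Jiang decomposition of
$f_*\omega_X^{\otimes m}$. Positivity properties of its summands are used to produce
a family whose direct image has big determinant. This contradicts a hyperbolicity
theorem of Popa--Schnell \cite{PS1}, which rests on Hodge modules and on work of
Viehweg--Zuo and Campana--P\u aun. Part (1) is then deduced using Maehara's additivity
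theorem over bases of log general type. None of these steps is needed here. The later
generalizations \cite{Meng}, \cite[Theorem H]{PS2} and \cite[Theorem 1.12]{Park} also
rely on the constructions of \cite{PS1}. Villadsen \cite{Villadsen} avoids Hodge
modules in the related setting of nowhere vanishing one-forms, but such forms need
not exist under the hypothesis of (2), as the blow-up of a point on an abelian
surface shows.

Several of the ideas below are borrowed. The construction of $u$ is that of
Viehweg--Zuo \cite{VZ1,VZ2}, with a precursor in Kov\'acs \cite{Kovacs}. The
negativity of kernels of Kodaira--Spencer maps comes from Griffiths' curvature formula
\cite{Griffiths} and was developed by Zuo \cite{Zuo}. The maximum principle is applied
to Hodge norms in the proofs of the theorem of the fixed part in
\cite{Griffiths,Schmid}, and the fibration reducing (1) to (2) is the one in
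\cite{MP}. Finally, a recent preprint of OpenAI \cite{OAI} treats the inequality
$\kappa(U)\le\kappa(V)+\kappa(F)$ for an arbitrary base. It too follows the vanishing
of a form on a fiber through the Viehweg--Zuo construction, and the statement of
Theorem \ref{restriction} is essentially a special case of \cite[\S1.1]{OAI}. That
proof, on which we do not depend, uses Schmid's nilpotent orbit theorem, the
algebraicity of period images, orbifold cotangent positivity and the canonical bundle
formula. The simplification offered here is the elementary estimate displayed above:
it removes the need to extend any Hodge bundle across a singular fiber.

\subsection{Background}
By the general fiber $F$ of $f\colon X\to A$ we mean the fiber over a very general
point, so that $P_m(F)$ is the rank of $f_*\omega_X^{\otimes m}$ for all $m$. (All
smooth fibers have the same plurigenera \cite{Siu}, so this convention does not
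affect the statements.) The lower bounds come from the following result.

\begin{theorem}[{\cite[Theorem B]{LPS}}]\label{thm:LPS}
Given a morphism $f\colon X\to A$, with $X$ smooth and projective and $A$ abelian,
one can find an isogeny $\varphi\colon A'\to A$ with the following property. If
$f'\colon X'=X\times_AA'\to A'$ is the projection, then all the sheaves
$f'_*\omega_{X'}^{\otimes m}\simeq\varphi^*f_*\omega_X^{\otimes m}$, $m\ge1$, are
globally generated.
\end{theorem}

To pass from (2) to (1) we use Fujita's elementary criterion for equality in the easy
addition formula.

\begin{lemma}[{\cite[Proposition 1.14]{Mori}}]\label{lem:Fujita}
Let $g\colon X\to B$ be a surjective morphism with connected fibers between smooth
projective varieties, $N$ a divisor on $X$, and $H$ an ample divisor on $B$. If
$|kN-g^*H|\neq\emptyset$ for some $k\ge1$, then for very general $b\in B$ one has
$$\kappa(X,N)=\dim B+\kappa(X_b,N|_{X_b}).$$
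\end{lemma}

The proof of Theorem \ref{restriction} uses neither of these, but only the two
classical facts that follow. A smooth morphism $h\colon Y\to S$ of smooth
quasi-projective varieties gives, for each $p$, an exact sequence of vector bundles
\begin{equation}\label{eq:koszul}
0\to\Omega^{p-1}_{Y/S}\otimes h^*\Omega^1_S\to
\Omega^p_Y\big/\big(h^*\Omega^2_S\wedge\Omega^{p-2}_Y\big)\to\Omega^p_{Y/S}\to0,
\end{equation}
where forms of negative degree are zero. Suppose that $h$ is projective of relative
dimension $d$, with possibly disconnected fibers $Y_b$. The Hodge bundle
$$\shE^k=R^kh_*\Omega^{d-k}_{Y/S}$$
has fibers $H^k(Y_b,\Omega^{d-k}_{Y_b})$, and the connecting homomorphisms of
\eqref{eq:koszul} are the Kodaira--Spencer maps
$\theta\colon\shE^k\to\shE^{k+1}\otimes\Omega^1_S$. Give $Y$ the K\"ahler metric
induced by an embedding in projective space. The norm $\|\cdot\|$ of a Dolbeault
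class on $Y_b$ is by definition the $L^2$ norm of its harmonic representative. As
harmonic forms are orthogonal to $\bar\partial$-exact ones,
\begin{equation}\label{eq:harmonic}
\big\|[\beta]\big\|^2\le\int_{Y_b}|\beta|^2\,d\mathrm{vol}
\end{equation}
for every smooth $\bar\partial$-closed $(d-k,k)$-form $\beta$ on $Y_b$.

\begin{theorem}[{\cite[Theorem 5.2]{Griffiths}}]\label{thm:Griffiths}
If $u$ is a holomorphic section of $\shE^k$ with $\theta(u)=0$, then $\|u\|^2$ is
plurisubharmonic on $S$.
\end{theorem}

Let us recall how this is read off from the usual statement (see also
\cite[\S7]{Schmid}). Up to sign, $\theta$ is induced by the Gauss--Manin connection
\cite[\S1.4]{Katz}. The Lefschetz decomposition splits $R^dh_*\mathbb{C}$ into
polarized variations of Hodge structure. It is orthogonal for $\|\cdot\|$, and on each
summand this norm is a constant multiple of the Hodge norm. Along any holomorphic
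disc in $S$, with coordinate $z$, Griffiths' curvature formula therefore gives
$$\frac{\partial^2\|u\|^2}{\partial z\,\partial\bar z}
=\|D_zu\|^2+\|\theta_z^*u\|^2-\|\theta_zu\|^2$$
for every holomorphic section $u$ of $\shE^k$. Here $D$ is the Chern connection,
$\theta_z$ is the contraction of $\theta$ with $\partial/\partial z$, and
$\theta_z^*$ is its adjoint. The right-hand side is nonnegative when $\theta(u)=0$.

\begin{theorem}[{\cite{GR}}]\label{thm:GR}
Let $Z$ be a proper closed analytic subset of a connected complex manifold $M$, and
$\psi$ a plurisubharmonic function on $M\smallsetminus Z$. If $\psi$ is bounded above
near each point of $Z$, or if $\codim_MZ\ge2$, then $\psi$ extends to a
plurisubharmonic function on $M$.
\end{theorem}

\subsection{Proof of Theorem \ref{restriction}}
Each connected component of $U$ is smooth and projective over $V$, so we may assume
that $U$ is connected. Let $d$ be the relative dimension of $f$ and put
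$L=\Omega^d_{U/V}$. Since $\Omega^1_V$ is trivial, we have $L\simeq\omega_U$. Fix a
smooth hermitian metric on $L$ and a nonzero section $s\in H^0(U,L^{\otimes m})$. We
show in three steps that $s$ does not vanish identically on any fiber.

\medskip
\noindent
\emph{Step 1.}
We construct a nonzero section $u$ of a Hodge bundle with $\theta(u)=0$.

The $m$-th roots of $s$ form a finite flat cover of $U$ inside the total space of
$L$. Resolving one of its irreducible components, we obtain a smooth quasi-projective
variety $Y$, a projective generically finite surjection $\pi\colon Y\to U$, and a
section
$$t\in H^0(Y,\pi^*L)\qquad\text{with}\qquad t^m=\pi^*s.$$
Put $h=f\circ\pi$, and let $S\subseteq V$ be a dense Zariski open set over which $h$
is smooth. Fix an embedding of the whole of $Y$ in projective space. It gives a
K\"ahler metric on $Y$, and hence norms on the Hodge bundles $\shE^k$ of $h$ over $S$.

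Next consider the sheaves
$$\shG^k=R^kf_*\big(\Omega^{d-k}_{U/V}\otimes L^{-1}\big).$$
The sequences \eqref{eq:koszul} for $f$, tensored with $L^{-1}$, have connecting
homomorphisms $\tau\colon\shG^k\to\shG^{k+1}\otimes\Omega^1_V$. These are defined on
all of $V$, because $f$ is smooth. The rule $\alpha\mapsto t\cdot\pi^*\alpha$ takes
$L^{-1}$-valued forms on $U$ to ordinary forms on $Y$, and commutes with wedge product
by forms from the base. Over $S$ it therefore maps the pullback of the twisted
sequence for $f$ to the sequence \eqref{eq:koszul} for $h$. By the naturality of
connecting homomorphisms we get maps
$$\rho\colon\shG^k|_S\to\shE^k\qquad\text{with}\qquad
\theta\circ\rho=(\rho\otimes\mathrm{id})\circ\tau.$$

The section $1$ of $\shG^0=f_*\shO_U$ is sent by $\rho$ to the image of $t$ under
$\pi^*\Omega^d_{U/V}\to\Omega^d_{Y/V}$. This is nonzero, since $t\neq0$ and $\pi$ is
generically \'etale. On the other hand $\shG^k=0$ for $k>d$. Hence there is a largest
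$k$ for which some $\eta\in H^0(V,\shG^k)$ satisfies
$$u:=\rho(\eta)\neq0\quad\text{in } H^0(S,\shE^k).$$
In a global frame $(dz_i)$ of $\Omega^1_V$ we can write
$\tau(\eta)=\sum\eta_i\otimes dz_i$ with $\eta_i\in H^0(V,\shG^{k+1})$. The maximality
of $k$ forces $\rho(\eta_i)=0$ for all $i$, so $\theta(u)=0$.

\medskip
\noindent
\emph{Step 2.}
We bound $u$ near an arbitrary point of $V$, which need not lie in $S$. Neighborhoods
are now taken in the classical topology.

\smallskip
\noindent
{\bf Claim.} For each $a\in V$ there are a neighborhood $K$ of $a$ in $V$ and a
constant $C>0$ such that
\begin{equation}\label{eq:estimate}
\|u(b)\|^2\le C\cdot\max_{F_b}|s|^{2/m}\qquad\text{for all } b\in K\cap S.
\end{equation}

By the definition of higher direct images, on a small open neighborhood $W$ of $a$
the section $\eta$ comes from a class in
$H^k\big(f^{-1}(W),\Omega^{d-k}_{U/V}\otimes L^{-1}\big)$. Represent this class by a
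smooth $\bar\partial$-closed $(0,k)$-form with values in
$\Omega^{d-k}_{U/V}\otimes L^{-1}$. Using a $C^\infty$ splitting of
$\Omega^{d-k}_U\to\Omega^{d-k}_{U/V}$, lift it to a smooth $L^{-1}$-valued
$(d-k,k)$-form $\alpha$ on $f^{-1}(W)$. For $b\in W\cap S$ put
$$\beta_b=(t\cdot\pi^*\alpha)|_{Y_b}.$$
This form does not depend on the lift, since one-forms from the base restrict to zero
on $Y_b$. The Dolbeault isomorphism is compatible with pullbacks and with holomorphic
bundle maps, so $\beta_b$ is $\bar\partial$-closed and represents $u(b)$.

The point is that $\pi^*\alpha$ is a smooth $\pi^*L^{-1}$-valued form on the entire
manifold $h^{-1}(W)$, singular fibers of $h$ included. Let $K\subset W$ be a compact
neighborhood of $a$. As $h$ is proper, $|\pi^*\alpha|$ is bounded on $h^{-1}(K)$ by
some constant $C_0>0$. Restriction to a submanifold does not increase the pointwise
norm of a form, and $|t|=|s|^{1/m}\circ\pi$. Thus \eqref{eq:harmonic} gives
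$$\|u(b)\|^2\le\int_{Y_b}|\beta_b|^2\,d\mathrm{vol}
\le C_0^2\cdot\mathrm{vol}(Y_b)\cdot\max_{F_b}|s|^{2/m}$$
for $b\in K\cap S$. The volume of $Y_b$ is a fixed multiple of its degree in
projective space, and so does not depend on $b\in S$. This proves the Claim.

\medskip
\noindent
\emph{Step 3.}
By Step 1 and Theorem \ref{thm:Griffiths}, the function $\|u\|^2$ is plurisubharmonic
on $S$. By \eqref{eq:estimate} it is bounded near each point of $V$, so Theorem
\ref{thm:GR} extends it to $V$. Since $\codim_A(A\smallsetminus V)\ge2$, the same
theorem extends it further to a plurisubharmonic function on $A$. By the maximum
principle it is equal to a constant $c$, and $c>0$ because $u\neq0$.

Suppose that $s$ vanishes identically on $F_a$. As $f$ is proper, $\max_{F_b}|s|$
tends to $0$ when $b\to a$. Letting $b$ tend to $a$ inside the dense set $S$, we get
$c=0$ from \eqref{eq:estimate}, a contradiction. \qed

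\subsection{Proof of Theorem \ref{main}}
Take $\varphi\colon A'\to A$ and $f'\colon X'\to A'$ as in Theorem \ref{thm:LPS}. The
fibers of $f'$ are those of $f$, so $X'$ is a connected \'etale cover of $X$. A
globally generated sheaf has at least as many independent sections as its rank.
Therefore, as observed in \cite{MP},
\begin{equation}\label{eq:lower}
P_m(X')\ge P_m(F)\ \text{ for all } m\ge1,\qquad\text{and}\qquad
\kappa(X)=\kappa(X')\ge\kappa(F).
\end{equation}
Choose a birational morphism $\bar X\to X$ from a smooth projective variety, which is
an isomorphism over $U$ and such that $E=\bar X\smallsetminus U$ is a simple normal
crossing divisor. For $m\ge1$ we have inclusions
\begin{equation}\label{eq:chain}
H^0(X,\omega_X^{\otimes m})\subseteq H^0\big(\bar X,\omega_{\bar X}(E)^{\otimes m}\big)
\subseteq H^0(U,\omega_U^{\otimes m}),
\end{equation}
the first of which shows that $\kappa(X)\le\kappa(U)$.

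\medskip

We first prove (2). By Theorem \ref{restriction}, all three spaces in
\eqref{eq:chain} have dimension at most $P_m(F)$. Hence $P_m(X)\le P_m(F)$ and
$\kappa(U)\le\kappa(F)$. The same argument, applied to $f'$ over $\varphi^{-1}(V)$,
gives $P_m(X')\le P_m(F)$. Together with \eqref{eq:lower}, this yields
$$\kappa(F)\le\kappa(X)\le\kappa(U)\le\kappa(F)\qquad\text{and}\qquad
P_m(X')=P_m(F)\ge P_m(X)$$
for $m\ge1$. For $m=0$ the three plurigenera are equal to $1$.

\medskip

It remains to prove the equality in (1). A nonzero section of $\omega_U^{\otimes m}$
restricts to a nonzero pluricanonical form on a very general fiber. So if
$\kappa(F)=-\infty$, then $\kappa(U)=-\infty$ and we are done. Assume from now on
that $\kappa(F)\ge0$; then $\kappa(\bar X)\ge0$ by \eqref{eq:lower}.

Write $A\smallsetminus V=D\cup Z$, with $D$ a reduced divisor and $Z$ closed of
codimension at least $2$. Like every effective divisor on $A$, the divisor $D$ has
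the form $q^*H$, where $q\colon A\to B$ is the quotient by an abelian subvariety and
$H$ is an ample effective divisor on $B$; see \cite[\S3.3]{BL}. (If $D=0$, then $B$ is
a point.) Let $g\colon\bar X\to B$ be the induced morphism, which has connected
fibers. Since $g^*H$ is supported on $E$ and $\kappa(\bar X)\ge0$, the divisor
$$k(K_{\bar X}+E)-g^*H=kK_{\bar X}+(kE-g^*H)$$
is linearly equivalent to an effective one for $k$ large and divisible.

For very general $b\in B$, the fiber $\bar X_b=g^{-1}(b)$ is smooth, and $E$ cuts on
it a simple normal crossing divisor with complement $U\cap\bar X_b$. Lemma
\ref{lem:Fujita} and adjunction then give
$$\kappa(U)=\dim B+\kappa(U\cap\bar X_b).$$
The fiber $A_b=q^{-1}(b)$ is a translate of an abelian subvariety. It is disjoint
from $D$, and $\codim_{A_b}(A_b\cap Z)\ge2$ because $b$ is general. Hence (2) applies
to $\bar X_b\to A_b$ and the open set $V\cap A_b$, and shows that
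$\kappa(U\cap\bar X_b)=\kappa(F)$. We conclude that
$$\kappa(U)=\dim B+\kappa(F).$$
Note that $B$ depends only on $V$. Applied to the identity map of $A$ in place of
$f$, this formula reads $\kappa(V)=\dim B$, which completes the proof. \qed

\subsection{Proof of Corollary \ref{trivial}}
The sheaf $\shF=f_*\omega_X^{\otimes m}$ has rank $r=P_m(F)$, and $h^0(A,\shF)\le r$
by Theorem \ref{restriction}. If $\shF$ is globally generated, there is thus a
surjection $\shO_A^{\oplus r}\to\shF$. Its kernel is torsion-free of rank zero, so it
is an isomorphism.

This argument does not require the source or the fibers to be connected. In general
we may therefore apply it to the morphism $f'$ of Theorem \ref{thm:LPS}, and obtain
$\varphi^*\shF\simeq\shO_{A'}^{\oplus r}$. As in \cite{MP}, it follows that $\shF$ is
a direct summand of $\varphi_*\varphi^*\shF\simeq(\varphi_*\shO_{A'})^{\oplus r}$,
which is a direct sum of torsion line bundles in $\Pic^0(A)$. By the Krull--Schmidt
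theorem for coherent sheaves \cite{Atiyah}, $\shF$ is isomorphic to the sum of $r$ of
them. \qed

\end{document}
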